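\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumitem}
\usepackage[bookmarks=false]{hyperref}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\theoremstyle{remark}
\newtheorem{warn}[thm]{Warning}
\setlist[enumerate]{label={(\arabic*)},leftmargin=2em}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Fb}{{\overline{\mathbb{F}}}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\aug}{\mathfrak{i}}
\newcommand{\Tb}{{\bar\Theta}}
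\newcommand{\Db}{{\bar D}}
\newcommand{\bro}{{\bar\rho}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\CNL}{\mathrm{CNL}}
\newcommand{\ad}{\mathrm{ad}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\gr}{gr}

\begin{document}

\title[Deformation conditions for reductive groups]{Deformation conditions for pseudocharacters with values in a reductive group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Wake and Wang-Erickson showed how to impose a stable condition on the deformations of a $\GL_d$-pseudorepresentation. We extend their theorem to Lafforgue's pseudocharacters for any reductive group, connected or not, at every prime and for every residual pseudocharacter. We also find the exact hypothesis on the residual image under which a pseudocharacter with a condition always comes from a representation with that condition, and we relate the resulting deformation rings to Selmer groups.
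\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A Hecke algebra that is Eisenstein or endoscopic modulo $p$ need not carry a Galois representation. What it is expected to carry is a pseudocharacter, in the sense of V.\ Lafforgue \cite{Laf}, with values in a possibly disconnected reductive group. To compare the Hecke algebra with a deformation ring, one must say what it means for such a pseudocharacter to be crystalline, finite flat, and so on.

Conditions of this kind were axiomatized for representations by Ramakrishna \cite{Ram}. Wake and Wang-Erickson \cite{WWE} transferred them to pseudorepresentations for $\GL_d$ by means of Cayley--Hamilton algebras. The purpose of this paper is to remove the restriction to $\GL_d$, and to determine how closely the resulting theory is tied to genuine representations.

\subsection{Background}

Let $\cO$ be the ring of integers of a $p$-adic field, with residue field $\F$. Let $G$ be a profinite group satisfying Mazur's condition $\Phi_p$, and let $H$ be a reductive group over $\cO$ with identity component $K$ and Lie algebra $\fh$. Fix $\bro:G\to H(\F)$, with pseudocharacter $\Tb$. An \emph{$H$-condition} $\cC$ is a family of algebraic representations $V_j$ of $H$, each with a class $\cC_j$ of finite $\cO[G]$-modules that is closed under subquotients and finite sums. A representation $G\to H(A)$ has $\cC$ if each $V_j\otimes A$ lies in $\cC_j$.

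One could try to impose $\cC$ on a pseudocharacter by applying \cite{WWE} to its images in the groups $\GL(V_j)$. This gives the wrong ring, even for a torus (Warning \ref{warn:naive}). What is needed is a substitute for Cayley--Hamilton algebras that belongs to $H$ itself. We think of a Cayley--Hamilton algebra as a set on which the equivariant polynomial operations on matrices act. For general $H$ there is no preferred analogue of the space of matrices, so we use all representations of $K$ at once. We call the resulting objects \emph{Cayley--Hamilton systems}, and they give a notion of Cayley--Hamilton representation of $G$ for the group $H$.

\subsection{Results}

A Cayley--Hamilton representation provides a $G$-module for each $V_j$, so it makes sense to ask whether it has $\cC$. We say that a pseudocharacter has $\cC$ if it is induced by one that does. The first results hold for all $H$, $p$, $\Tb$ and $\cC$.

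\begin{enumerate}
\item There is a universal Cayley--Hamilton representation $E^\cC_\Tb$ with $\cC$. Its scalar ring $R^\cC_\Tb$ is Noetherian and represents the deformations of $\Tb$ with $\cC$. The condition can be checked on faithful modules (Theorem \ref{thm:main}).
\item For $\GL_d$ and its standard representation, we recover both the ring and the universal Cayley--Hamilton algebra of \cite{WWE} (Theorem \ref{thm:GL}).
\item Let $\Spec B^\cC$ be the scheme of representations with $\cC$ over $R^\cC_\Tb$. The map $R^\cC_\Tb\to(B^\cC)^K$ induces a finite universal homeomorphism, and it is an isomorphism after inverting $p$ (Theorem \ref{thm:compare}).
\end{enumerate}

Now take $\bro$ semisimple. Call it \emph{multiplicity-free} if $H^0(G,\fh\otimes\Fb)$ contains no non-zero nilpotent element. For $\GL_d$ this is the usual notion. It holds for every absolutely irreducible $\bro$, whatever $H$ and $p$ may be (Example \ref{eg:mf}).

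\begin{enumerate}[resume]
\item If $\bro$ is multiplicity-free, then $R^\cC_\Tb=(B^\cC)^K$, and $E^\cC_\Tb$ is characterized by the representations with $\cC$. A deformation of $\Tb$ to a finite ring has $\cC$ exactly when it is induced by a representation with $\cC$ over a larger ring (Theorem \ref{thm:mf}).
\item This hypothesis is optimal. If $\bro$ is not multiplicity-free, then the last assertion of (4) fails for some group $G$ with the same residual image. If $H$ is connected, all the assertions of (4) fail (Theorem \ref{thm:converse}).
\end{enumerate}

We do not decide whether the first two assertions of (4) must fail when $H$ is disconnected. Finally, we give two ways to control $R^\cC_\Tb$ by Selmer groups.

\begin{enumerate}[resume]
\item If $\bro$ is multiplicity-free with centralizer $Z$, then the $Z$-invariant polynomials on $H^1_\cC(G,\fh\otimes\F)$ surject onto an associated graded ring of $R^\cC_\Tb\otimes\F$ (Theorem \ref{thm:selmer}).
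\item Let $\bro$ be arbitrary. At a representation $G\to H(\cO)$ with $\cC$ whose generic fiber is semisimple with central centralizer, the tangent space of $R^\cC_\Tb$ agrees with the adjoint Selmer group up to bounded torsion. For a fixed finite family $V_j$, the bound depends only on the image of the representation (Theorem \ref{thm:control}).
\end{enumerate}

\subsection{Context}

Statement (1) extends \cite[Thms.\ 2.5.3, 2.5.5, 2.6.4]{WWE}, and (4) extends \cite[Thm.\ 3.3.1]{WWE}. The latter rests on the generalized matrix algebras of Bella\"iche and Chenevier \cite{BC}, which we do not use. The theory for $\GL_d$ is the form in which these conditions enter recent applications such as \cite{AHTW}.

Deformations of $H$-pseudocharacters without conditions were studied by B\"ockle, Harris, Khare and Thorne \cite{BHKT} and by Quast \cite{Qua}. The former compare them with deformations of $\bro$ when $\bro$ is irreducible with trivial centralizer in the adjoint group. Moakher and Quast \cite{MQ} define Cayley--Hamilton algebras for symplectic groups. For the scheme of representations in (3), without conditions, see Wang-Erickson \cite{WE18} for $\GL_d$ and Pa\v{s}k\=unas and Quast \cite{PQ} for general groups.

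Concerning (5), Luo \cite{Luo} found a pseudorepresentation with $p=d=2$ that comes from no representation. The underlying question is whether a ring of invariants is a pure subring. It was answered for the classical representations of classical groups in \cite{HJPS}, and for finite group schemes acting freely in codimension one in \cite{LY}. For $\GL_d$, finer forms of (6) appear in \cite[\S4]{WWE} and \cite{WE20}. Statement (8) extends the control theorem of Newton and Thorne \cite[\S2]{NT} from $\GL_d$ to all $H$.

\subsection{Notation and conventions}

Write $L=\Frac\cO$ and let $\varpi$ be a uniformizer. Unadorned tensor products are over $\cO$, and a \emph{finite} ring or module is one of finite cardinality. Let $\CNL$ be the category of complete Noetherian local $\cO$-algebras with residue field $\F$. Condition $\Phi_p$ says that the maximal pro-$p$ quotient of each open subgroup of $G$ is topologically finitely generated. Actions and representations of $G$ are continuous.

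The group $H$ is smooth and affine over $\cO$, its identity component $K$ is split reductive, and $H/K$ is finite and constant. We let $K$ act on $H^r$ by conjugation. The kernel $Z_0$ of the action on $H$ is the diagonalizable group $Z(K)^{H/K}$. Centralizers are scheme-theoretic.

A \emph{$K$-lattice} is a finitely generated free $\cO$-module with an algebraic action of $K$, also regarded as an affine space. We define $H$-lattices likewise, and fix a faithful $H$-lattice $V_0$. A \emph{covariant} is a $K$-equivariant morphism of $\cO$-schemes whose target is a $K$-lattice.

We use the following results of Seshadri \cite[Thms.\ 2, 3]{Ses} and van der Kallen \cite[Thm.\ 10.5]{vdK}, the latter applied to the algebra $B\oplus M$.

\begin{thm}\label{thm:IT}
Let $R\in\CNL$, and let $K$ act $R$-linearly on a finitely generated $R$-algebra $B$.
\begin{enumerate}
\item The $R$-algebra $B^K$ is finitely generated. If $M$ is a finitely generated equivariant $B$-module, then each $H^i(K,M)$ is a finitely generated $B^K$-module.
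\item For an algebraically closed field $k$ over $R$, the closed orbits in $\Spec(B\otimes_Rk)$ correspond bijectively to the $R$-algebra maps $B^K\to k$.
\end{enumerate}
\end{thm}

A tuple in $H^n$ over a field is \emph{semisimple} if its $K$-orbit is closed. Equivalently, it generates a completely reducible subgroup over the algebraic closure \cite[Cor.\ 3.7, \S6]{BMR}. We call $\bro$ semisimple if a generating tuple of $\bro(G)$ is. After a finite extension of $\F$, every pseudocharacter over $\F$ comes from a semisimple $\bro$ \cite[\S3]{Qua}, so starting from $\bro$ loses no generality.

\subsubsection*{A note on attribution}
Describing algebraic structures by product-preserving functors goes back to Lawvere; see \cite{Wei} for a related treatment of pseudocharacters. The plan of \S\ref{subsec:cond} is that of \cite{WWE}. Lemma \ref{lem:procesi} adapts an argument of Procesi \cite{Pro}. The main implication of Proposition \ref{prop:vanish} is a case of a theorem of Alper, Hall and Rydh \cite{AHR}, for which we include a short proof. The complex of conormal modules in \S\ref{subsec:control} is the one used in \cite{NT}.

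\section{Deformation conditions for Cayley--Hamilton systems}\label{sec:CH}

We define Cayley--Hamilton representations in \S\ref{subsec:systems} and construct the universal one in \S\ref{subsec:univ}. Conditions are imposed in \S\ref{subsec:cond}, and \S\ref{subsec:GL} treats $\GL_d$. In this section $\bro$ need not be semisimple.

\subsection{Cayley--Hamilton systems and representations}\label{subsec:systems}

\begin{defn}
A \emph{Cayley--Hamilton system} is a functor $E$, from $K$-lattices and covariants to sets, that preserves finite products. Morphisms are natural transformations. For a covariant $\alpha:W\to W'$ and $e\in E(W)$, we write $\alpha(e)$ for $E(\alpha)(e)$.
\end{defn}

Every identity between covariants holds in $E$. Hence $A=E(\cO)$ is a commutative $\cO$-algebra, called the \emph{scalar ring}. Each $E(W)$ is an $A$-module, and multilinear covariants act $A$-multilinearly. If a $K$-lattice $S$ has an invariant algebra structure, then $E(S)$ is an $A$-algebra.

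An \emph{ideal} $I\subset E$ is a family of submodules $I(W)\subset E(W)$ such that
\[
\alpha(e+i)-\alpha(e)\in I(W')\qquad\text{for all }\alpha:W\to W',\ e\in E(W),\ i\in I(W).
\]
Applying this to inclusions and projections shows that $I$ commutes with finite products, so $E/I$ is again a system. Kernels of morphisms and intersections of ideals are ideals. In particular, any set of elements generates an ideal.

\begin{eg}
A commutative $\cO$-algebra $B$ gives the system $\underline B(W)=W\otimes B$. If $K$ acts on $B$, then $W\mapsto(W\otimes B)^K$ is a subsystem.
\end{eg}

\begin{lem}\label{lem:bc}
Let $E$ have scalar ring $A$, and let $A'$ be a commutative $A$-algebra. Then $W\mapsto E(W)\otimes_AA'$ is a system with scalar ring $A'$. A morphism $E\to E'$, together with an extension to $A'$ of its map on scalars, extends uniquely to a morphism $E\otimes_AA'\to E'$.
\end{lem}

\begin{proof}
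For a covariant $\alpha$, expand $\alpha(\sum_{j=1}^rt_jw_j)=\sum_\nu t^\nu\alpha_\nu(w_1,\dots,w_r)$. The $\alpha_\nu$ are covariants. Put
\[
\alpha\Big(\sum_je_j\otimes a_j\Big)=\sum_\nu\alpha_\nu(e_1,\dots,e_r)\otimes a^\nu.
\]
The right side is unchanged if we reorder the terms, insert a term with $e_j=0$, split $e_j$ or $a_j$ as a sum, or move a scalar from $e_j$ to $a_j$. Indeed, each of these is an identity between covariants, obtained by comparing coefficients; the last is $\alpha_\nu(cw_1,w_2,\dots)=c^{\nu_1}\alpha_\nu(w_1,w_2,\dots)$ on $\cO\oplus W^r$. So the formula is well defined. Expanding $\beta(\alpha(\sum t_jw_j))$ in two ways shows that it respects composition. It gives the expected maps for linear and bilinear covariants. The same expansion is valid in $E'$, which proves the last assertion.
\end{proof}

Taking $A'=A/J$, we see that $JE$ is an ideal and that covariants act continuously for the $J$-adic topology. Letting $A'$ vary, we see that they act by polynomial laws. Thus, for a $K$-lattice $V$, the covariant $\det$ gives $E(\End V)$ a Cayley--Hamilton determinant in the sense of Chenevier \cite{Che}.

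An $r$-tuple $w$ of elements of the free group on $s$ letters defines \emph{word maps} $H^s\to H^r$ and $G^s\to G^r$. An \emph{$H$-pseudocharacter} $\Theta$ of $G$ over $A$ is a family of continuous functions $\Theta_f:G^r\to A$, for $r\geq0$ and $f\in\cO[H^r]^K$, such that $f\mapsto\Theta_f$ is an $\cO$-algebra map and $\Theta_{f\circ w}=\Theta_f\circ w$ for all word maps \cite[\S3]{Qua}. We replace invariants by covariants in this definition.

\begin{defn}\label{defn:rep}
A \emph{Cayley--Hamilton representation} $(E,\rho)$ of $G$ over $A\in\CNL$ consists of a system $E$ with scalar ring $A$, all of whose modules $E(W)$ are finitely generated, and of continuous functions
\[
\rho_\phi:G^r\to E(W),\qquad\text{one for each covariant }\phi:H^r\to W,
\]
such that $\rho_{\alpha\circ\phi}=\alpha\circ\rho_\phi$ and $\rho_{\phi\circ w}=\rho_\phi\circ w$ for all covariants $\alpha$ and word maps $w$. The functions with $W=\cO$ form the \emph{induced pseudocharacter} $\psi(\rho)$. We always require that $\psi(\rho)$ reduce to $\Tb$. A morphism is a morphism of systems compatible with the $\rho_\phi$.
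\end{defn}

For example, a lift $\sigma:G\to H(A)$ of $\bro$ gives $E=\underline A$ and $\rho_\phi=\phi\circ\sigma$.

Let $V$ be an $H$-lattice, with action map $\tau:H\to\End V$. The axioms show that $\rho_\tau$ is a homomorphism $G\to E(\End V)^\times$. It extends to a continuous algebra map
\[
\rho_V:\cO[\![G]\!]\to E(\End V).
\]
The next lemma says that $\rho$ is determined by homomorphisms of a similar kind.

\begin{lem}\label{lem:factor}
Let $\phi:H^r\to W$ be a covariant. There are an $H$-lattice $V$, a $K$-stable subalgebra $S\subset\End V$ through which $\tau$ factors, and a multilinear covariant $\alpha:S^r\to W$ such that $\phi=\alpha\circ\tau^r$.
\end{lem}

\begin{proof}
Choose an $H$-lattice $V\subset\cO[H]$, for right translation, with $\phi^*(W^*)\subset V^{\otimes r}$. Let $C\subset\cO[H]$ be the image of $\tau^*:(\End V)^*\to\cO[H]$. Then $V\subset C$, since $v(h)=(hv)(1)$. The lattice $S=C^*$ is the intersection of $\End V$ with the linear span of $\tau(H_L)$, so it is a $K$-stable subalgebra. Take $\alpha$ dual to $\phi^*:W^*\to C^{\otimes r}$.
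\end{proof}

\subsection{The universal Cayley--Hamilton representation}\label{subsec:univ}

We begin with a free profinite group $F$ on generators $g=(g_1,\dots,g_n)$, equipped with a homomorphism $\bro$. Let $R_F$ be the completion of $\cO[H^n]^K$ at the point given by $\bro(g)$, and put
\[
B_F=\cO[H^n]\otimes_{\cO[H^n]^K}R_F,\qquad E_F(W)=(W\otimes B_F)^K.
\]
By flatness, $E_F$ is the base change to $R_F$ of the system of covariants on $H^n$. By Theorem \ref{thm:IT}, $R_F\in\CNL$ and each $E_F(W)$ is finitely generated. The covariants $H^n\to W$ have dense image in $E_F(W)$.

\begin{lem}\label{lem:free}
There is a unique Cayley--Hamilton representation $(E_F,\rho^F)$ of $F$ with $\rho^F_\phi(g)=\phi$ for all covariants $\phi$ on $H^n$. It is initial among Cayley--Hamilton representations of $F$.
\end{lem}

\begin{proof}
On a tuple of words we must put $\rho^F_\phi(w(g))=\phi\circ w$. Write $\phi=\alpha\circ\tau^r$ as in Lemma \ref{lem:factor}. The function attached to $\tau:H\to S$ is a homomorphism from the discrete free group to the profinite group $E_F(S)^\times$, so it extends continuously to $F$. Hence $\rho^F_\phi$ extends continuously to $F^r$. The axioms hold by density.

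Given $(E,\rho)$ over $A$, the rule $\phi\mapsto\rho_\phi(g)$ is a morphism of systems. Its scalar part extends uniquely to $R_F\to A$, so it extends uniquely to $E_F\to E$ by Lemma \ref{lem:bc}. The extension carries $\rho^F$ to $\rho$ on words, and hence everywhere.
\end{proof}

\begin{lem}\label{lem:kernel}
Let $E$ be a system and $\theta:E(\cO)\to A$ a ring map. Let $I_\theta(W)$ be the set of $i\in E(W)$ such that
\[
\theta f(i,e)=\theta f(0,e)\quad\text{for all covariants }f:W\oplus W'\to\cO\text{ and all }e\in E(W').
\]
Then $I_\theta$ is an ideal, and $\theta(I_\theta(\cO))=0$.
\end{lem}

\begin{proof}
Any element of $E$ can be absorbed into the parameter $e$. So, for $i,i'\in I_\theta(W)$ and a scalar $a$, we have $\theta f(ai+i',e)=\theta f(i',e)=\theta f(0,e)$. In the same way, $\theta f(\alpha(e'+i)-\alpha(e'),e)=\theta f(0,e)$. For the last assertion take $f$ to be the identity.
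\end{proof}

\begin{thm}\label{thm:univ}
There is an initial Cayley--Hamilton representation $(E_\Tb,\rho^u)$ of $G$. Its scalar ring $R_\Tb$, with the pseudocharacter $\psi(\rho^u)$, represents the deformations of $\Tb$ on $\CNL$. In particular, every deformation is induced by a Cayley--Hamilton representation.
\end{thm}

\begin{proof}
The last assertion follows from the others by base change. Suppose first that $G$ is a quotient of some $F$. Let $I\subset E_F$ be the ideal generated by the elements
\[
i=\rho^F_\phi(\gamma)-\rho^F_\phi(\gamma'),
\]
where $\gamma,\gamma'\in F^r$ have the same image in $G^r$. By Lemma \ref{lem:free}, $E_\Tb=E_F/I$ is initial.

Let $\Theta$ be a deformation over $A$, inflated to $F$. The map $f\mapsto\Theta_f(g)$ extends to $\theta:R_F\to A$. By density, $\theta$ carries $\psi(\rho^F)$ to $\Theta$, and it is the only map that does so. We must show that $\theta(I(\cO))=0$, and it suffices to show that each generator $i$ lies in $I_\theta$. By continuity we may take the parameter $e$ to be a covariant $\phi'$ on $H^n$. Consider the invariant $f'(h,h',y)=f(\phi(h)-\phi(h'),\phi'(y))$ on $H^{2r+n}$. Since $\Theta$ comes from $G$,
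\[
\theta f(i,e)=\Theta_{f'}(\gamma,\gamma',g)=\Theta_{f'}(\gamma,\gamma,g)=\theta f(0,e).
\]

For general $G$, let $N$ be the closed subgroup generated by the pro-$\ell$ elements of $\ker\bro$, for all $\ell\neq p$. Then $G/N$ is topologically finitely generated by $\Phi_p$. It remains to show that all the objects in question factor through $G/N$.

Let $u$ be one of these generators of $N$, let $(E,\rho)$ be a Cayley--Hamilton representation over $A$, and let $\tau:H\to S\subset\End V$ be as in Lemma \ref{lem:factor}. The characteristic polynomial of $\rho_\tau(u)\in E(S)$, taken on $V$, is congruent to $(t-1)^d$ modulo $\m_A$. By the Cayley--Hamilton identity, $(\rho_\tau(u)-1)^d\in\m_AE(S)$. So $\rho_\tau(u)$ is both pro-$p$ and pro-$\ell$, and is therefore $1$. By Lemma \ref{lem:factor}, multiplying an argument of $\rho_\phi$ by $u$ does not change its value. Hence $\rho$ factors through $G/N$.

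Finally, let $\Theta$ be a deformation. Its restriction to the closed subgroup generated by $u,\gamma_1,\dots,\gamma_r$ is induced by a Cayley--Hamilton representation, by the case already treated. Thus $\Theta_f(\gamma_1,\dots,\gamma_r)$ is unchanged when an argument is multiplied by $u$, and $\Theta$ factors through $G/N$ as well.
\end{proof}

From now on we fix a surjection $F\to G/N$ and regard $E_\Tb$ as a quotient of $E_F$.

\subsection{Imposing a condition}\label{subsec:cond}

A \emph{stable condition} is a non-empty class $\cC$ of finite $\cO[G]$-modules that is closed under isomorphisms, subquotients and finite direct sums. A stable condition on $\Z_p[G]$-modules, as in \cite{WWE}, gives one by forgetting the action of $\cO$. A $G$-module $M$ that is finitely generated over $A\in\CNL$ \emph{has $\cC$} if all the $M/\m_A^iM$ do.

\begin{lem}\label{lem:stable}
Let $\fa\subset\cO[\![G]\!]$ be the intersection of the annihilators of the modules in $\cC$. Then $M$ has $\cC$ if and only if $\fa M=0$.
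\end{lem}

\begin{proof}
We may assume that $M$ is finite and $\fa M=0$. By compactness, the open ideal $\mathrm{Ann}(M)$ contains a finite intersection of the annihilators, hence contains $\mathrm{Ann}(M')$ for some $M'\in\cC$. The module $\cO[\![G]\!]/\mathrm{Ann}(M')$ embeds in a power of $M'$, and a power of it surjects onto $M$.
\end{proof}

\begin{defn}
An \emph{$H$-condition} is a family $\cC=(V_j,\cC_j)_j$, possibly infinite, of $H$-lattices and stable conditions. We write $\fa_j$ for the ideal of $\cC_j$.
\begin{enumerate}
\item A Cayley--Hamilton representation $(E,\rho)$ \emph{has $\cC$} if, for every $j$, the module $E(\End V_j)$ has $\cC_j$. Here $G$ acts by left multiplication.
\item A deformation of $\Tb$ over $A\in\CNL$ \emph{has $\cC$} if it is induced by a Cayley--Hamilton representation over $A$ that has $\cC$.
\item Let $E^\cC_\Tb$ be the quotient of $E_\Tb$ by the ideal generated by all the $\rho^u_{V_j}(\fa_j)$, and let $R^\cC_\Tb$ be its scalar ring.
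\end{enumerate}
\end{defn}

If $R^\cC_\Tb=0$, then nothing has $\cC$. We exclude this case, which does not occur when $\bro$ has $\cC$.

\begin{thm}\label{thm:main}
Let $\cC$ be an $H$-condition.
\begin{enumerate}
\item $E^\cC_\Tb$ is initial among Cayley--Hamilton representations with $\cC$.
\item $R^\cC_\Tb$ represents the functor of deformations of $\Tb$ with $\cC$.
\item Let $(E,\rho)$ be a Cayley--Hamilton representation, and let $M_j$ be a finitely generated faithful $E(\End V_j)$-module for each $j$. Then $(E,\rho)$ has $\cC$ if and only if each $M_j$ has $\cC_j$.
\end{enumerate}
\end{thm}

\begin{proof}
By Lemma \ref{lem:stable}, a faithful module has $\cC_j$ exactly when $\rho_{V_j}(\fa_j)=0$. This applies to $E(\End V_j)$ itself, so it proves (3), and with Theorem \ref{thm:univ} it proves (1). If a deformation over $A$ has $\cC$, then (1) shows that $R_\Tb\to A$ factors through $R^\cC_\Tb$. Conversely, if the map factors, then $E^\cC_\Tb\otimes_{R^\cC_\Tb}A$ has $\cC$ and induces the deformation.
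\end{proof}

\begin{warn}\label{warn:naive}
If $\Theta$ has $\cC$, then the determinant it induces on $V_j$ has $\cC_j$ in the sense of \cite{WWE}. The converse is false. Take $H=\mathbb G_m$ acting on $V$ with weights $\pm1$, take $G=\Z_p$ and $\bro=1$, and require that $G$ act trivially on $V$. Then $R_\Tb=\cO[\![t-1]\!]$ and $R^\cC_\Tb=\cO$, as it should be. The condition on the determinant is only $t+t^{-1}=2$, which defines $\cO[t]/(t-1)^2$.
\end{warn}

\subsection{The general linear group}\label{subsec:GL}

Let $H=\GL_d$ and $\cO=W(\F)$, and let $\cC$ consist of the standard lattice $V$ with a stable condition on $\Z_p[G]$-modules. Pseudocharacters correspond bijectively to determinants, compatibly with characteristic polynomials and continuity (\cite{EM}; see also \cite[\S2]{NT}). So $R_\Tb=R_\Db$, where $\Db=\det\circ\bro$.

We use Donkin's theorem \cite{Don} that the invariants of several matrices over $\Z$ are generated by the coefficients of the characteristic polynomials of monomials. Taking the part that is linear in an extra matrix, one sees that the covariants with values in $M_d$ are spanned over the invariants by monomials.

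\begin{thm}\label{thm:GL}
Let $R^\cC_\Db$ and $E^\cC_\Db$ be the universal objects of \cite[\S2.5]{WWE}. Then $R^\cC_\Db=R^\cC_\Tb$ and $E^\cC_\Db\cong E^\cC_\Tb(M_d)$.
\end{thm}

\begin{proof}
We first prove the following.
\begin{itemize}
\item[($*$)] If $\theta:R_\Tb\to A$ sends the characteristic polynomial of $\rho^u_V(b)$ to $t^d$ for every $b\in\fa$, then $\theta$ factors through $R^\cC_\Tb$.
\end{itemize}
By Lemma \ref{lem:kernel} and density, it suffices to show that $\theta f(\rho^u_V(a),\phi)=\theta f(0,\phi)$ for $a\in\fa$ and a covariant $\phi$ on $H^n$. The invariant $f(y,\phi(x))$ on $M_d\times\GL_d^n$ is a polynomial in the $\det(x_i)^{-1}$ and in the characteristic coefficients of monomials in $y,x_1,\dots,x_n$. At $y=\rho^u_V(a)$, a monomial that involves $y$ has the form $\rho^u_V(b)$ with $b\in\fa$. So $\theta$ gives its coefficients the same values as at $y=0$. This proves ($*$).

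The algebra $E^\cC_\Tb(M_d)$ is a Cayley--Hamilton representation with $\cC$ in the sense of \cite{WWE}. This gives maps $R^\cC_\Db\to R^\cC_\Tb$ and $E^\cC_\Db\to E^\cC_\Tb(M_d)$. The first is bijective by ($*$), because $\fa$ vanishes in $E^\cC_\Db$. The second is surjective by Donkin's theorem.

For injectivity, let $z\in R^\cC_\Db[G]$ be non-zero in $E^\cC_\Db$. It is non-zero in some $S=E^\cC_\Db\otimes_{R^\cC_\Db}A$, where $A$ is a finite quotient of $R^\cC_\Db$. Write $D$ for the determinant of $S$. Choose a finite $A$-module $M$ and $\lambda\in P=\Hom_A(S,M)$ with $\lambda(z)\ne0$. Make $P$ a bimodule by $(x\mu y)(s)=\mu(ysx)$, and form the square-zero extensions $S\oplus P$ and $A\oplus M$.

The Cayley--Hamilton identity gives an adjugate on $S$ with $x\adj(x)=\adj(x)x=D(x)$. We have $\adj(xy)=\adj(y)\adj(x)$. Indeed, this holds for $t+x$ and $t+y$ in $S[t]$, because their determinants are monic and can be inverted without loss, and we then set $t=0$. It follows that the $A$-polynomial law
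\[
D':S\oplus P\to A\oplus M,\qquad D'(x+\mu)=D(x)+\mu(\adj x),
\]
which is homogeneous of degree $d$, is multiplicative. It defines a determinant over $A\oplus M$ of the group $G'=(1+P)\rtimes G$. The trace of $\mu\in P$ is $\mu(1)$.

Impose on $G'$-modules the condition that their restriction to $G$ have $\cC$. Its ideal is topologically generated by $\fa$, so it vanishes in $S\oplus P$. By ($*$) for $G'$, the determinant $D'$ is induced by some $(E',\rho')$ as in Definition \ref{defn:rep} that has this condition. Restricting to $G$ gives a morphism $E^\cC_\Tb\to E'$. In $E'(M_d)$, the product of the image of $z$ with $\rho'_V(1+\lambda)-1$ has trace $(z\lambda)(1)=\lambda(z)\neq0$. So $z$ is non-zero in $E^\cC_\Tb(M_d)$.
\end{proof}

\section{Deformation conditions and genuine representations}\label{sec:reps}

In \S\ref{subsec:scheme} we compare $E^\cC_\Tb$ with the scheme of representations, for any $\Tb$. In \S\ref{subsec:mf} we translate multiplicity-freeness into a statement about exactness of invariants. We show in \S\ref{subsec:char} that the comparison is then an isomorphism, and in \S\ref{subsec:converse} that the hypothesis is necessary.

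\subsection{The scheme of representations with $\cC$}\label{subsec:scheme}

For a quotient $E=E_F/I$, let $B(E)$ be the quotient of $B_F$ by the coordinates of all elements of all $I(W)\subset W\otimes B_F$. It is a finitely generated $E(\cO)$-algebra with an action of $K$. There are natural maps
\[
c_W:E(W)\to(W\otimes B(E))^K.
\]
We put $B^\cC=B(E^\cC_\Tb)$.

Let $B$ be an $R_\Tb$-algebra that is finitely generated as an $\cO$-module. Call $\sigma:G\to H(B)$ \emph{compatible} if its pseudocharacter is the image of $\psi(\rho^u)$. It \emph{has $\cC$} if each $V_j\otimes B$ has $\cC_j$.

\begin{prop}\label{prop:moduli}
The $R_\Tb$-algebra maps $B^\cC\to B$ correspond bijectively to the compatible representations over $B$ that have $\cC$.
\end{prop}

\begin{proof}
A compatible representation kills $N$, by the argument in Theorem \ref{thm:univ} applied to $V_0$. The $R_F$-algebra maps $B_F\to B$ correspond to compatible representations $\sigma$ of $F$, by evaluation at $g$. The resulting morphism $E_F\to\underline B$ carries $\rho^F_\phi$ to $\phi\circ\sigma$. The map factors through $B^\cC$ exactly when this morphism kills the generators of $\ker(E_F\to E^\cC_\Tb)$. This says that $\sigma$ factors through $G/N$ and that $\fa_j$ kills $V_j\otimes B$ for all $j$.
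\end{proof}

\begin{lem}\label{lem:procesi}
The maps $c_W[1/p]$ are bijective. If $M\mapsto M^K$ is exact on equivariant $B_F$-modules, then the maps $c_W$ are bijective.
\end{lem}

\begin{proof}
There is an exact sequence of equivariant modules
\[
\bigoplus_{W',\ i\in I(W')}\Hom(W',W)\otimes B_F\longrightarrow W\otimes B_F\longrightarrow W\otimes B(E)\longrightarrow0,
\]
where the first map is evaluation at $i$. Evaluation is a bilinear covariant and $I$ is an ideal, so the invariants of the first term map into $I(W)$. Taking $W'=W$ and the identity, we see that they map onto $I(W)$. So $c_W$ is bijective if taking invariants is exact. Exactness always holds after inverting $p$.
\end{proof}

\begin{thm}\label{thm:compare}
The map $R^\cC_\Tb\to(B^\cC)^K$ induces a finite universal homeomorphism on spectra. For every $W$, the map $E^\cC_\Tb(W)\to(W\otimes B^\cC)^K$ has kernel and cokernel killed by a power of $p$.
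\end{thm}

\begin{proof}
The modules $(W\otimes B^\cC)^K$ are finitely generated over $B_F^K=R_F$ by Theorem \ref{thm:IT}(1). This gives finiteness, and with Lemma \ref{lem:procesi} it gives the second assertion. It remains to prove bijectivity on geometric points.

Write $E^\cC_\Tb=E_F/I$, and let $R^\cC_\Tb\to k$ be a geometric point. Let $x\in H^n(k)$ lie in the unique closed orbit of $\Spec(B_F\otimes_{R_F}k)$. By Theorem \ref{thm:IT}(2), it suffices to show that $x$ lies in $\Spec B^\cC$, that is, that $i(x)=0$ for all $i\in I(W)$.

Let $f$ be an invariant on $W\times H^n$. It can be viewed as a covariant $\phi$ from $H^n$ to a lattice of polynomial functions on $W$ of bounded degree. Evaluation of such a polynomial is a covariant, so $\mathrm{ev}(\phi,i)-\mathrm{ev}(\phi,0)\in I(\cO)$. Hence $f(i(x),x)=f(0,x)$. The orbits of $(i(x),x)$ and $(0,x)$ are both closed, since they are graphs of morphisms on the closed orbit of $x$. By Theorem \ref{thm:IT}(2) they coincide, so $i(x)=0$.
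\end{proof}

\subsection{Multiplicity-free residual representations}\label{subsec:mf}

For the rest of this section $\bro$ is semisimple. Let $\Gamma=\bro(G)$, let $x=\bro(g)\in H^n(\F)$, and let $Z\subset K_\F$ be the centralizer of $\Gamma$. The orbit of $x$ is a closed subscheme $K_\F/Z$ of $\Spec B_F$. Let $\fn$ be its ideal.

\begin{defn}
We call $\bro$ \emph{multiplicity-free} if $(\fh\otimes\Fb)^\Gamma$ contains no non-zero nilpotent element.
\end{defn}

\begin{eg}\label{eg:mf}
For $\GL_d$ this space is the commutant of $\bro\otimes\Fb$, so the definition says that the irreducible summands are distinct.

For any $H$, suppose that $\bro$ is absolutely irreducible, meaning that $\Gamma$ normalizes no proper parabolic subgroup of $K_\Fb$. Then $\bro$ is multiplicity-free. Indeed, a non-zero nilpotent element of $\fh\otimes\Fb$ has $0$ in the closure of its orbit \cite[14.26]{Bor}. Kempf \cite{Kem} attaches to it a proper parabolic subgroup, which is canonical once we fix an $H$-invariant norm on cocharacters. If $\Gamma$ fixed the element, it would normalize this subgroup.
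\end{eg}

\begin{prop}\label{prop:linred}
$\bro$ is multiplicity-free if and only if $Z$ is linearly reductive.
\end{prop}

\begin{proof}
Work over $\Fb$. By Nagata's theorem, $Z$ is linearly reductive exactly when $Z^\circ$ is diagonalizable and $Z/Z^\circ$ has order prime to $p$. Also, $Z^\circ$ is diagonalizable exactly when it contains no copy of $\alpha_p$. See \cite[IV, \S3, 3.6--3.7]{DG} for both facts. The second condition says that $\mathrm{Lie}\,Z=(\fh\otimes\Fb)^\Gamma$ has no non-zero nilpotent element. So it suffices to show that $Z/Z^\circ$ always has order prime to $p$.

If not, there is a point $u$ of $Z\smallsetminus Z^\circ$ of $p$-power order. Let $Y\subset H^n\times K$ be the union of the $K$-conjugates of $\{x\}\times(Z\smallsetminus Z^\circ)$. Its preimage under the open surjection $K\times K\to(K\cdot x)\times K$ is closed, and $K\cdot x$ is closed, so $Y$ is closed. It therefore contains a closed orbit in the closure of the orbit of $(x,u)$. This orbit contains a point $(x,u')$ with $u'\in Z\smallsetminus Z^\circ$ unipotent. The group $\langle\Gamma,u'\rangle$ is completely reducible. By Martin's theorem, so is its normal subgroup $\langle u'\rangle$ \cite[Thm.\ 3.10, \S6.3]{BMR}. Thus $u'\in K$ is unipotent with closed conjugacy class. So $u'=1$, a contradiction.
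\end{proof}

\begin{prop}\label{prop:vanish}
$Z$ is linearly reductive if and only if $H^1(K,M)=0$ for every equivariant $B_F$-module $M$.
\end{prop}

\begin{proof}
Taking the fiber $M(x)$ is an equivalence from equivariant $B_F/\fn$-modules to $Z$-modules. Since $K_\F/Z$ is affine, $H^i(K,M)=H^i(Z,M(x))$ for such modules \cite[I.4.6, I.5.13]{Jan}. This proves the ``if'' direction.

Suppose that $Z$ is linearly reductive. Then $H^1$ vanishes on modules killed by a power of $\fn$. We may assume that $M$ is finitely generated. For every $j$, the map $H^1(K,\fn^jM)\to H^1(K,M)$ is surjective. By Theorem \ref{thm:IT}(1) for the Rees algebra, $\bigoplus_jH^1(K,\fn^jM)$ is finitely generated over $\bigoplus_j(\fn^j)^K$. If $j$ exceeds the degrees of a set of homogeneous generators, then the image of $H^1(K,\fn^jM)$ lies in $\fn^KH^1(K,M)$. Now $\fn^K$ is the maximal ideal of $R_F$, and $H^1(K,M)$ is finitely generated over $R_F$. It vanishes by Nakayama's lemma.
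\end{proof}

\subsection{Characterization by representations}\label{subsec:char}

\begin{thm}\label{thm:mf}
Suppose that $\bro$ is multiplicity-free, and let $\cC$ be an $H$-condition.
\begin{enumerate}
\item $E^\cC_\Tb(W)\cong(W\otimes B^\cC)^K$ for all $W$. In particular, $R^\cC_\Tb\cong(B^\cC)^K$.
\item $E^\cC_\Tb$ is the only quotient of $E_\Tb$ with the following property: a compatible representation over a finite ring factors through it if and only if it has $\cC$.
\item A deformation of $\Tb$ to a finite ring $A\in\CNL$ has $\cC$ if and only if it is induced by a representation with $\cC$ over a finite ring $A'\supset A$.
\end{enumerate}
\end{thm}

\begin{proof}
Taking invariants is exact by Propositions \ref{prop:linred} and \ref{prop:vanish}. So Lemma \ref{lem:procesi} applies to every quotient $E$ of $E_\Tb$, which proves (1).

A non-zero element of $E(W)$ survives in $E/\m^iE$ for some $i$, where $\m$ is the maximal ideal of $R_\Tb$. It therefore survives in $W\otimes B(E/\m^iE)$. The ring $B(E/\m^iE)$ is finitely generated over $\Z$, hence residually finite. So $E$ is determined by the representations over finite rings that factor through it. With Proposition \ref{prop:moduli}, this proves (2).

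For (3), suppose that $R_\Tb\to A$ factors through $R=R^\cC_\Tb$. The functor $M\mapsto(B^\cC\otimes_RM)^K$ is right exact, so (1) shows that it is the identity on finitely generated $R$-modules. Hence $A$ embeds in $B^\cC\otimes_RA$, and so in a finite quotient $A'$ of this ring. Proposition \ref{prop:moduli} gives the representation. Conversely, a representation with $\cC$ over $A'$ shows that $R_\Tb\to A\subset A'$ factors through $R$.
\end{proof}

\begin{cor}
Suppose that $Z=(Z_0)_\F$. Then a compatible representation over a ring $B$ has $\cC$ if and only if $R_\Tb\to B$ factors through $R^\cC_\Tb$.
\end{cor}

\begin{proof}
Here $Z$ is diagonalizable, so taking invariants is exact. Let $\cI$ be the kernel of $B(E_\Tb)\to B^\cC$. Then $\cI^K=\ker(R_\Tb\to R^\cC_\Tb)$, and we must show that $M=\cI/\cI^KB(E_\Tb)$ is zero. By exactness $M^K=0$, and hence $M(x)^Z=(M/\fn M)^K=0$. Since $Z_0$ acts trivially on $M$, we get $M(x)=0$. Therefore $\mathrm{Ann}(M)+\fn=B_F$. Taking invariants shows that $\mathrm{Ann}(M)$ contains a unit of $R_F$.
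\end{proof}

In the situation of \cite[Thm.\ 4.10]{BHKT}, $R_\Tb$ is the deformation ring of $\bro$. The corollary then says that $R^\cC_\Tb$ is the quotient obtained by Ramakrishna's construction.

\subsection{Necessity of the hypothesis}\label{subsec:converse}

\begin{thm}\label{thm:converse}
Suppose that $\bro$ is semisimple and not multiplicity-free. We can replace $G\to\Gamma$ by a surjection from a free profinite group of finite rank so that the following hold.
\begin{enumerate}
\item Some deformation of $\Tb$ to a finite ring $A$ is not induced by a representation over any ring containing $A$.
\item If $H$ is connected, then $\bro$ satisfies an $H$-condition $\cC$ for which $R^\cC_\Tb\to B^\cC$ is not injective.
\end{enumerate}
\end{thm}

Part (1) contradicts the conclusion of Theorem \ref{thm:mf}(3) for the empty condition. In (2), the image of $E^\cC_\Tb$ in $\underline{B^\cC}$ is a proper quotient with the same representations, so the other two conclusions fail as well.

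The proof turns a splitting of $R_F\to B_F$ into an averaging operator. It uses the following supply of covariants. Let $K^\ad=K/Z(K)$.

\begin{lem}\label{lem:frame}
There is $m\geq1$ with the following property. For every $K^\ad$-lattice $W$, of rank $d$ say, there are covariants $w_1,\dots,w_d:K^m\to W$ whose determinant $\delta\in\cO[K^m]^K$ is not divisible by $\varpi$.
\end{lem}

\begin{proof}
The union of the groups $K(\F_q)$ is Zariski dense in $K_\Fb$. So we can choose $\F_q\supset\F$ such that $K(\F_q)$ has centralizer $Z(K)$ and acts irreducibly on a fixed simple $K_\Fb$-module of regular highest weight. No proper parabolic subgroup acts irreducibly on that module, as one sees from the fixed vectors of its unipotent radical. Hence a generating tuple $y\in K(\F_q)^m$ is semisimple.

Apply Proposition \ref{prop:vanish} to $K$ and $y$, over the unramified extension of $\cO$ with residue field $\F_q$. It shows that the values at $y$ of the covariants $K^m\to W$ span $(W\otimes\F_q)^{Z(K)}=W\otimes\F_q$. By flat base change, the covariants defined over $\cO$ suffice. Choose $d$ of them that are independent at $y$. Their determinant is invariant because $K^\ad$ has no non-trivial characters.
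\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:converse}]
(1) Let $F$ be free on $n=n_0+2m$ generators. Send the first $n_0$ to generators of $\Gamma$ and the others to $1$. Write $R=R_F$ and $B=B_F$. We claim that $JB\cap R\neq J$ for some open ideal $J$. This proves (1) with $A=R/J$, because a representation over $A'\supset A$ would give an $A$-algebra map $B/JB\to A'$.

Suppose that the claim is false. Then every ideal of $R$ is contracted from $B$, by Krull's intersection theorem. The ring $R$ is complete and reduced, being the completion of a reduced excellent local ring. For such a ring, Hochster's theorem \cite{Hoc} says that $M\to M\otimes_RB$ is then injective for all $R$-modules $M$. Take for $M$ the injective hull of $\F$. The injection splits, and since $\End_R(M)=R$, we obtain an $R$-linear map $\pi:B\to R$ with $\pi(1)=1$.

Let $W$ be a lattice in the regular representation $\cO[K^\ad]$ that contains $1$. Evaluation at the identity, followed by $\pi$, is an $R$-linear map
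\[
\ell:(W\otimes B)^K\to R,\qquad\ell(1)=1.
\]
The scheme $\Spec B$ is flat over the component of $H^n$ containing $x$, which has the form $X_0\times K^m\times K^m$. Apply Lemma \ref{lem:frame} to each of the last two factors, and call the determinants $\delta_1,\delta_2$. The module $W\otimes B[1/\delta_i]$ has a basis of invariant vectors. So $\ell$ extends uniquely to a $B[1/\delta_i]$-linear map $W\otimes B[1/\delta_i]\to B[1/\delta_i]$, and this map is equivariant. The two extensions agree over $B[1/\delta_1\delta_2]$.

The locus $\delta_1=\delta_2=0$ has codimension at least two in the regular scheme $X_0\times K^m\times K^m$. By normality and flat base change, $B$ is the fiber product of $B[1/\delta_1]$ and $B[1/\delta_2]$ over $B[1/\delta_1\delta_2]$. Thus the extensions glue to an equivariant map $s:W\to B$ with $s(1)=1$.

Let $M$ be an equivariant $B$-module, and put $M'=M^{Z(K)}$. The map $v\otimes w\mapsto s(w)v$ splits the inclusion $M'\to M'\otimes W$. Passing to the limit over $W$ gives an injection
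\[
H^1(K^\ad,M')\to H^1(K^\ad,M'\otimes\cO[K^\ad]).
\]
The target is zero \cite[I.4.7]{Jan}. The source is $H^1(K,M)$, since $Z(K)$ is diagonalizable. By Propositions \ref{prop:vanish} and \ref{prop:linred}, $\bro$ is multiplicity-free. This contradiction proves the claim.

(2) Let $H=K$. The image of $\bro$ in $H^\ad$ is semisimple. It is not multiplicity-free, because $\mathrm{Lie}\,Z(H)$ has no non-zero nilpotent element. We take $m$ large enough for both $H$ and $H^\ad$. Put $P=\cO[H^n]^H$ and $P'=\cO[(H^\ad)^n]^H$. The claim for $H^\ad$ gives an ideal $J=(f_1,\dots,f_k)\subset P'$, primary to the maximal ideal defined by $x$, and an element
\[
u\in P'\smallsetminus J\quad\text{with}\quad u\in J\cO[H^n].
\]

We check that $u\notin JR$. The diagonalizable group $T=Z(H)^n$ acts on $P$ by translation, and $P'=P^T$ is a direct summand. So $u\neq0$ in $P/JP$. The support of this element is $T$-stable. Also, $T(\Fb)$ is transitive on the $\Fb$-points of $P/JP$, because these are the classes of semisimple tuples that lift the image of $x$ in $(H^\ad)^n$. Hence the support contains the point defined by $x$, and $u\notin JR$.

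It remains to express a multiple of $J$ by a condition. Choose an $H^\ad$-lattice $V$ such that $V_L$ is irreducible, with a highest weight whose coordinates in the fundamental weights are positive and pairwise distinct. Then $V_L$ is faithful, and an automorphism of $H^\ad$ in characteristic zero that preserves its isomorphism class is inner. Since $n\geq2$, the generic $n$-tuple in $H^\ad_L$ generates a Zariski dense subgroup.

The traces on $V$ of words in the generic tuple generate the field $\Frac P'$ over $L$. To see this, take two $L$-embeddings of $\Frac P'$ into a large algebraically closed field that agree on these traces. They come from two generic tuples, which are conjugate in $\GL(V)$ by irreducibility. By density, the conjugating element normalizes $H^\ad$, so it acts by an inner automorphism. Hence the embeddings are equal.

Let $\Lambda\subset\End V\otimes\cO[(H^\ad)^n]$ be the $\cO$-span of the words. It spans the full matrix algebra over the function field. So it is a prime ring with a polynomial identity, and its center $\Omega$ consists of scalar matrices, with entries in $P'$. By Posner's theorem \cite[Thm.\ 1.7.9]{Row}, $\Lambda\otimes_\Omega\Frac\Omega$ is central simple over $\Frac\Omega$. The matrix trace is its reduced trace, so $\Frac\Omega=\Frac P'$. Choose $c\in\Omega$ non-zero with all $cf_i\in\Omega$, and choose $a_i\in\cO[F]$ with $\rho^F_V(a_i)=cf_i\cdot1$.

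Let $\cC$ be the condition on $V$ of being killed by $a_1,\dots,a_k$. It holds for $\bro$. The ideal of $E_F$ that it defines is generated by the $cf_i\cdot1$, so it lies in $cJE_F$. Hence $R^\cC_\Tb$ surjects onto $R/cJR$, while $B^\cC=B/cJB$. The element $c$ is a non-zero-divisor in $R$, which is flat over the domain $P$. So $cu$ is non-zero in $R^\cC_\Tb$ and zero in $B^\cC$.
\end{proof}

\section{Deformation conditions and Selmer groups}\label{sec:selmer}

After defining Selmer groups in \S\ref{subsec:seldef}, we bound $R^\cC_\Tb$ at its closed point in \S\ref{subsec:closed}, assuming that $\bro$ is multiplicity-free. In \S\ref{subsec:control} we work at an $\cO$-point and make no residual assumption.

\subsection{Conventions}\label{subsec:seldef}

Let $A$ be $\F$ or $\cO$, and let $\sigma:G\to H(A)$ be a lift of $\bro$ with $\cC$. Let $\fp$ be the kernel of the corresponding map $B^\cC\otimes A\to A$. For a finite $A$-module $M$, the cocycles in $Z^1(G,\fh\otimes M)$ correspond to the lifts of $\sigma$ to the square-zero extension $A\oplus M$. By Proposition \ref{prop:moduli}, those with $\cC$ form the submodule $\Hom_A(\fp/\fp^2,M)$, which contains the coboundaries. The \emph{Selmer group} is the quotient
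\[
H^1_\cC(G,\fh\otimes M)=\mathrm{coker}\big(\fh\otimes M\to\Hom_A(\fp/\fp^2,M)\big).
\]

\subsection{The closed point}\label{subsec:closed}

\begin{thm}\label{thm:selmer}
Suppose that $\bro$ is multiplicity-free and has $\cC$. Then $R^\cC_\Tb/\varpi$ has a multiplicative filtration that defines its topology, and there is a surjection of graded rings
\[
\Sym\big(H^1_\cC(G,\fh\otimes\F)^*\big)^Z\longrightarrow\gr(R^\cC_\Tb/\varpi).
\]
In particular, if the ring of invariants has $s$ homogeneous generators, then $R^\cC_\Tb$ is a quotient of $\cO[\![t_1,\dots,t_s]\!]$.
\end{thm}

\begin{proof}
Let $\fn\subset B^\cC/\varpi$ now denote the ideal of the orbit of $\bro$. By exactness, $R^\cC_\Tb/\varpi=(B^\cC/\varpi)^K$. Filter this ring by the $(\fn^j)^K$. The filtration defines the topology, because $\fn^K$ is the maximal ideal and $\bigoplus_j(\fn^j)^K$ is finitely generated.

The $j$-th graded piece is $(\fn^j/\fn^{j+1})^K=((\fn^j/\fn^{j+1})(x))^Z$. It is a quotient of $(\Sym^jT)^Z$, where $T=(\fn/\fn^2)(x)$. The orbit is smooth, so its conormal sequence is split exact and $T$ embeds in $\fp/\fp^2$. Elements of $T$ vanish on coboundaries, since these are tangent to the orbit. Thus $T$ is a $Z$-submodule of $H^1_\cC(G,\fh\otimes\F)^*$. A $Z$-equivariant projection onto $T$ gives the surjection. The last assertion follows by lifting generators.
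\end{proof}

\begin{eg}
For $\GL_2$ and $\bro=\bar\chi_1\oplus\bar\chi_2$ with $\bar\chi_1\ne\bar\chi_2$, the group $Z$ is the diagonal torus. For a condition on the standard lattice we may take $s=h_{11}+h_{22}+h_{12}h_{21}$, where $h_{ij}=\dim\Ext^1_{\F[G],\cC}(\bar\chi_j,\bar\chi_i)$. Compare \cite[\S4.3]{WWE}.
\end{eg}

\subsection{Integral points}\label{subsec:control}

Fix a tuple $x\in H(\cO)^n$ whose generic fiber is semisimple with stabilizer $(Z_0)_L$. Let $\Delta\subset H(\cO)$ be the closed subgroup that it generates. For instance, $\Delta$ may be Zariski dense in $H_L$, or an absolutely irreducible subgroup of $\GL_d(L)$ contained in $\GL_d(\cO)$.

\begin{thm}\label{thm:control}
Fix $H$-lattices $V_1,\dots,V_s$. There is an integer $c$, depending only on $\Delta$ and these lattices, with the following property. Let $G$ satisfy $\Phi_p$, let $\sigma:G\to H(\cO)$ have image $\Delta$, and let $\cC=(V_j,\cC_j)_{1\le j\leq s}$ be a condition satisfied by $\sigma$. Let $\fq$ be the kernel of the resulting map $R^\cC_\Tb\to\cO$. Then, for every finite $\cO$-module $M$, the kernel and cokernel of
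\[
H^1_\cC(G,\fh\otimes M)\longrightarrow\Hom_\cO(\fq/\fq^2,M)
\]
are killed by $\varpi^c$.
\end{thm}

We first treat free groups, where the difficulty is to get a bound independent of the rank. Put $X_m=H^n\times K^m$ and $A_m=\cO[X_m]^K$. The point $(x,1,\dots,1)$ defines ideals $\fp_m\subset\cO[X_m]$ and $\fq_m\subset A_m$. Put $P_m=\fp_m/\fp_m^2$ and $Q_m=\fq_m/\fq_m^2$. Let $P_m^0$ be the kernel of the map $P_m\to\fh^*$ induced by the orbit map.

\begin{lem}\label{lem:uniform}
The kernel and cokernel of $Q_m\to P_m^0$ are killed by a power of $\varpi$ that is independent of $m$.
\end{lem}

\begin{proof}
By Luna's slice theorem \cite{Lun}, $X_{m,L}\to\Spec A_m[1/p]$ is a $(K/Z_0)_L$-torsor over a neighborhood of $\fq_m$. So $A_m$ is regular at $\fq_m$, and $Q_m\to P_m^0$ is an isomorphism after inverting $p$. This gives a bound for each fixed $m$.

Write $\cO[K]=\cO\oplus\aug$, where $\aug$ is the augmentation ideal. This decomposes $\cO[X_m]$ into summands indexed by the subsets $S\subset\{1,\dots,m\}$, and
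\[
A_m=\bigoplus_SA^S,\qquad A^S=(\cO[H^n]\otimes\aug^{\otimes S})^K,\qquad A^SA^{S'}\subset A^{S\cup S'}.
\]
The map $Q_m\to P_m^0$ decomposes accordingly. Its components with $|S|\leq1$ are copies of those for $m=1$. The components of $P_m$ with $|S|\geq2$ vanish. So it suffices to find a fixed power of $\varpi$ that kills the image of $A^S$ in $Q_m$ whenever $|S|\geq2$.

Put $C=\cO[X_1]$ and $Y_r=\aug^{\otimes r}$. Let $U$ be a finitely generated equivariant $C$-module on which $Z_0$ acts trivially. We claim that some element of $A_1\smallsetminus\fq_1$ kills $H^j(K,U\otimes Y_r)$ for all $j\geq1$ and $r\geq0$.

This is clear if $U_{\fq_1}=0$. For $U=C$ the groups vanish, because $C\otimes Y_r$ is a summand of $\cO[H^{n+1+r}]$, which has a good filtration \cite[\S\S2.2--2.4]{Qua}. In general, descent along the torsor identifies $U_{\fq_1}$ with the pullback of $(U^K)_{\fq_1}$. Choose elements of $U^K$ that minimally generate $(U^K)_{\fq_1}$. They give an equivariant map $C^b\to U$ whose cokernel vanishes at $\fq_1$, and whose kernel descends to the first syzygy. The claim follows from the long exact sequences, by induction on the projective dimension of $(U^K)_{\fq_1}$ over the regular local ring $(A_1)_{\fq_1}$.

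Now take $U=\cO[H^n]\otimes\aug$, and let $u_1,\dots,u_b\in U^K$ define $C^b\to U$ as above. Let $\delta\in A_1\smallsetminus\fq_1$ be the product of an element that kills the cokernel and an element given by the claim for the kernel. Then
\[
\delta\cdot(U\otimes Y_r)^K\subset\sum_iu_i\cdot(C\otimes Y_r)^K\qquad\text{for all }r.
\]
If $|S|=r+1\geq2$, this says that $\delta A^S\subset\fq_m^2$, where $\delta$ is placed in the first variable of $S$. On $Q_m$ the element $\delta$ acts by its value $\delta(x,1)\in\cO$, which is non-zero and independent of $S$ and $m$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:control}]
Call a module \emph{bounded} if it is killed by a power of $\varpi$ that depends only on $x$ and the $V_j$. Choose generators of $G/N$ whose images under $\sigma$ are $(x,1,\dots,1)\in X_m(\cO)$, and let $F$ be free on them. Write $E^\cC_\Tb=E_F/I$ and $B^\cC=B_F/\cI$. Completion does not change the conormal modules, so
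\[
\fq/\fq^2=Q_m/\bar I,\qquad\fp/\fp^2=P_m/\bar\cI,
\]
where $\bar I$ and $\bar\cI$ are the images of $I(\cO)$ and $\cI$. We have $\bar\cI\subset P_m^0$, since $\cI$ is $K$-stable.

We show that $\bar I\to\bar\cI$ has bounded cokernel. Whether a lift of $\sigma$ on $F$ factors through $G/N$ and has $\cC$ can be tested on $V_0,\dots,V_s$. By Proposition \ref{prop:moduli} for the rings $\cO\oplus M$, it follows that $\bar\cI$ is spanned by the coordinates of the elements of $I(\End V_j)$, for $0\leq j\leq s$. Since $Z_0$ acts trivially on $B_F$, these elements lie in $I(W_j)$, where $W_j$ is the direct summand $(\End V_j)^{Z_0}$.

The orbit of $x$ over $L$ is closed, and its stabilizer acts trivially on $W_j^*$. So the values at $x$ of the covariants $H^n\to W_j^*$ include $\varpi^eW_j^*$, for some $e$ depending only on $x$ and the $V_j$. Given $\lambda\in W_j^*$, choose such a covariant $w$ with $w(x)=\varpi^e\lambda$. For $i\in I(W_j)$ we have $\langle w,i\rangle\in I(\cO)$. Moreover,
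\[
\langle w,i\rangle-\varpi^e\lambda(i)=\langle w-w(x),i\rangle
\]
is zero in $P_m$, because both factors vanish at $\sigma$. Hence $\varpi^e\bar\cI$ lies in the image of $\bar I$.

By Lemma \ref{lem:uniform} and the snake lemma, $\fq/\fq^2\to P_m^0/\bar\cI$ has bounded kernel and cokernel. Such a map is invertible up to a bounded power of $\varpi$, so the same holds after applying $\Hom_\cO(-,M)$. Finally, the image $T$ of $P_m$ in $\fh^*$ is free and depends only on $x$. So restriction gives a surjection
\[
H^1_\cC(G,\fh\otimes M)\to\Hom_\cO(P_m^0/\bar\cI,M)
\]
with kernel $\Ext^1_\cO(\fh^*/T,M)$, which is bounded.
\end{proof}

\section{Examples}

\subsection{Local conditions at $p$}

Let $G$ be the absolute Galois group of a $p$-adic field. Let $\cC_{[a,b]}$ be the stable class of finite subquotients of lattices in crystalline representations with Hodge--Tate weights in $[a,b]$, as in \cite[\S5.2]{WWE}. Any choice of lattices $V_j$ and intervals $[a_j,b_j]$ gives a crystalline deformation ring for every residual $H$-pseudocharacter. Semistable and finite flat conditions are treated in the same way. For $\GL_d$, this allows separate bounds on the weights of all the exterior powers.

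Cayley--Hamilton systems also give information about the original conditions for $\GL_d$, because they admit tensor operations.

\begin{prop}
If a determinant $D$ over $A\in\CNL$ has $\cC_{[a,b]}$ in the sense of \cite{WWE}, then $\Sym^rD$ and $\bigwedge^rD$ have $\cC_{[ra,rb]}$.
\end{prop}

\begin{proof}
We may assume that $A$ is finite. By Theorem \ref{thm:GL}, $D$ is induced by some $(E,\rho)$ for which $S=E(M_d)$ has $\cC_{[a,b]}$. So $S$ is a quotient of a crystalline lattice $T$ with weights in $[a,b]$. Let $V'$ be the symmetric or exterior power. The covariant $M_d\to\End V'$ gives a multiplicative polynomial law $S\to E(\End V')$ of degree $r$. This is the same as a ring map to $E(\End V')$ from the divided power $\Gamma^r_{\Z_p}(S)$ \cite[\S1]{Che}. Hence the $G$-module $E(\End V')$ is a quotient of a finite sum of copies of $\Gamma^r_{\Z_p}(T)$, which is a crystalline lattice with weights in $[ra,rb]$. The Cayley--Hamilton algebra $E(\End V')$ induces the determinant in question.
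\end{proof}

\subsection{Global conditions}

Let $G$ be the Galois group of the maximal extension of a number field unramified outside a finite set $\Sigma$, and let $H$ be an $L$-group with finite Galois part. Stable conditions on the decomposition groups at places of $\Sigma$ combine into a stable condition on $G$-modules, and we may choose one for each $V_j$. Theorem \ref{thm:main} gives a global pseudodeformation ring with these local conditions. The constant in Theorem \ref{thm:control} does not change when $\Sigma$ is enlarged, which is the uniformity needed when Taylor--Wiles primes are added.

\begin{thebibliography}{BHKT}

\bibitem[AHTW]{AHTW} L.~A'Campo, B.~Hevesi, J.~A.~Thorne and D.~Whitmore, \emph{Local-global compatibility of automorphic Galois representations over CM fields at $p$}, arXiv:2607.11763.

\bibitem[AHR]{AHR} J.~Alper, J.~Hall and D.~Rydh, \emph{The \'etale local structure of algebraic stacks}, arXiv:1912.06162.

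\bibitem[BMR]{BMR} M.~Bate, B.~Martin and G.~R\"ohrle, \emph{A geometric approach to complete reducibility}, Invent. Math. 161 (2005).

\bibitem[BC]{BC} J.~Bella\"iche and G.~Chenevier, \emph{Families of Galois representations and Selmer groups}, Ast\'erisque 324 (2009).

\bibitem[BHKT]{BHKT} G.~B\"ockle, M.~Harris, C.~Khare and J.~A.~Thorne, \emph{$\hat G$-local systems on smooth projective curves are potentially automorphic}, Acta Math. 223 (2019).

\bibitem[Bor]{Bor} A.~Borel, \emph{Linear algebraic groups}, 2nd ed., Springer, 1991.

\bibitem[Che]{Che} G.~Chenevier, \emph{The $p$-adic analytic space of pseudocharacters of a profinite group and pseudorepresentations over arbitrary rings}, London Math. Soc. Lecture Note Ser. 414 (2014).

\bibitem[DG]{DG} M.~Demazure and P.~Gabriel, \emph{Groupes alg\'ebriques I}, Masson, 1970.

\bibitem[Don]{Don} S.~Donkin, \emph{Invariants of several matrices}, Invent. Math. 110 (1992).

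\bibitem[EM]{EM} K.~Emerson and S.~Morel, \emph{Comparison of different definitions of pseudocharacters}, preprint, 2023.

\bibitem[Hoc]{Hoc} M.~Hochster, \emph{Cyclic purity versus purity in excellent Noetherian rings}, Trans. Amer. Math. Soc. 231 (1977).

\bibitem[HJPS]{HJPS} M.~Hochster, J.~Jeffries, V.~Pandey and A.~K.~Singh, \emph{When are the natural embeddings of classical invariant rings pure?}, arXiv:2210.09351.

\bibitem[Jan]{Jan} J.~C.~Jantzen, \emph{Representations of algebraic groups}, 2nd ed., Amer. Math. Soc., 2003.

\bibitem[Kem]{Kem} G.~Kempf, \emph{Instability in invariant theory}, Ann. of Math. 108 (1978).

\bibitem[Laf]{Laf} V.~Lafforgue, \emph{Chtoucas pour les groupes r\'eductifs et param\'etrisation de Langlands globale}, J. Amer. Math. Soc. 31 (2018).

\bibitem[LY]{LY} C.~Liedtke and T.~Yasuda, \emph{Non-commutative resolutions of linearly reductive quotient singularities}, arXiv:2304.14711.

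\bibitem[Lun]{Lun} D.~Luna, \emph{Slices \'etales}, M\'em. Soc. Math. France 33 (1973).

\bibitem[Luo]{Luo} J.~Luo, \emph{Pseudorepresentations not arising from genuine representations}, arXiv:2310.16953.

\bibitem[MQ]{MQ} M.~Moakher and J.~Quast, \emph{Symplectic determinant laws and invariant theory}, arXiv:2310.15822.

\bibitem[NT]{NT} J.~Newton and J.~A.~Thorne, \emph{Adjoint Selmer groups of automorphic Galois representations of unitary type}, J. Eur. Math. Soc. 25 (2023).

\bibitem[PQ]{PQ} V.~Pa\v{s}k\=unas and J.~Quast, \emph{On local Galois deformation rings: generalised reductive groups}, arXiv:2404.14622.

\bibitem[Pro]{Pro} C.~Procesi, \emph{A formal inverse to the Cayley--Hamilton theorem}, J. Algebra 107 (1987).

\bibitem[Qua]{Qua} J.~Quast, \emph{Deformations of $G$-valued pseudocharacters}, arXiv:2310.14886.

\bibitem[Ram]{Ram} R.~Ramakrishna, \emph{On a variation of Mazur's deformation functor}, Compositio Math. 87 (1993).

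\bibitem[Row]{Row} L.~H.~Rowen, \emph{Polynomial identities in ring theory}, Academic Press, 1980.

\bibitem[Ses]{Ses} C.~S.~Seshadri, \emph{Geometric reductivity over arbitrary base}, Adv. Math. 26 (1977).

\bibitem[vdK]{vdK} W.~van der Kallen, \emph{Good Grosshans filtration in a family}, Panor. Synth\`eses 47 (2015).

\bibitem[WWE]{WWE} P.~Wake and C.~Wang-Erickson, \emph{Deformation conditions for pseudorepresentations}, Forum Math. Sigma 7 (2019); arXiv:1707.01896.

\bibitem[WE18]{WE18} C.~Wang-Erickson, \emph{Algebraic families of Galois representations and potentially semi-stable pseudodeformation rings}, Math. Ann. 371 (2018).

\bibitem[WE20]{WE20} C.~Wang-Erickson, \emph{Presentations of non-commutative deformation rings via $A_\infty$-algebras and applications to deformations of Galois representations and pseudorepresentations}, arXiv:1809.02484.

\bibitem[Wei]{Wei} M.~Weidner, \emph{Pseudocharacters of homomorphisms into classical groups}, Transform. Groups 25 (2020).

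\end{thebibliography}

\end{document}
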